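# Assumption-lean covariate adjustment under minimization and general sequential randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assumption-lean inference under covariate adaptive randomization (CAR) is well understood when the design acts through a few strata and the analysis stratifies on all of them. Minimization, however, is chosen when there are too many strata for this, or when covariates are continuous. We prove that the usual analyses can then fail. Under Pocock–Simon minimization, the limiting type I error of the two-sample $t$-test, and of the analysis of covariance on all minimization factors, can be arbitrarily close to one. We then give a remedy for every known sequential rule whose assignment probabilities stay away from zero and one. The rule is replayed on the covariates of later units, and a second-order $U$-statistic removes the drift caused by the design. The estimator is exactly unbiased and $\sqrt n$-consistent with misspecified working models. If the running average of the assignment probabilities stabilizes, its asymptotic variance is at most that of the same adjustment under independent assignment, and we obtain valid Wald intervals. Stability can be checked from the data, and we prove it for minimization on $p=o(n)$ dependent, possibly continuous, covariates. Finally, an analysis that uses only the logged probabilities must, in the worst case, multiply the variance by $1/\{4\rho(1-\rho)\}$, where $\rho$ is the bias of the coin.

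## 1. Introduction

Baseline covariates enter a clinical trial twice. They are balanced by CAR in the design, and they are adjusted for in the analysis, preferably without trusting an outcome model (FDA, 2023). For designs that act through a fixed number of strata, this *assumption-lean* program has been successful (Bugni et al., 2019; Ye et al., 2022). Gu, Liu and Ma (2025) extended it to $p=o(n)$ adjustment covariates by means of a second-order $U$-statistic.

These results cover the minimization method of Pocock and Simon (1975) only if the analysis stratifies on every joint level of the factors, and every such stratum is large. Ten binary factors already give 1024 strata. The results also exclude minimization on continuous covariates (Ma et al., 2024). In practice, one adjusts for the main effects of the minimization factors, or regards the unadjusted test as conservative.

We briefly review what is known about this practice. Ma et al. (2015) justify it under a correct linear model. Johnson et al. (2024) give partly numerical evidence that related tests remain conservative under misspecification. The within-stratum imbalances have a limiting covariance with no closed form (Hu and Zhang, 2020), which can be simulated when the strata are fixed (Zhao et al., 2024). Liu et al. (2025) found that CAR can inflate the variance of the imbalance of other covariates, and can shift its mean under unequal allocation. Zhang (2026) avoids both problems by changing the design. With a diverging number of covariates, Tao and Zhang (2026) bound the imbalance for two classes of procedures and obtain confidence intervals for the "imbalance-robust" class.

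The literature on adaptive experiments offers two other routes. The first weights each unit by its own assignment probability (van der Laan, 2008; Hadad et al., 2021; Bibaut et al., 2021). This applies widely, but for a coin with bias $0.85$ it can almost double the variance. The second weights by the probability averaged over the trial (Kato, 2021; Zhan et al., 2021; Zhang and van der Laan, 2025). That average determines the efficiency bound (Armstrong, 2022; Li and Simchi-Levi, 2026). It also depends on the units being weighted. As far as we know, existing analyses control this dependence through rate, entropy or stepwise convergence conditions.

It has therefore remained open whether a trial that minimizes on many covariates admits valid assumption-lean inference at no cost in efficiency.

**Main contributions and organization.**

1. We show that the standard analyses are not valid under Pocock–Simon minimization, and that their variance inflation has no upper bound (Theorem 1).
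2. We construct an estimator that is exactly unbiased under every sequential rule with probabilities bounded away from zero and one. Under a stable rule it loses nothing relative to independent assignment (Theorem 2). It yields intervals whose validity does not require assuming stability (Theorem 5).
3. We prove that minimization is stable in several regimes, including $p=o(n)$ design covariates (Theorem 3). We also prove that access to the rule cannot be replaced by the logged probabilities (Theorem 4).

Section 2 gives the framework. Section 3 explains the failure and introduces the estimator. Sections 4 and 5 treat its properties and inference, and Section 6 concludes. Proofs are in the Appendix.

## 2. Framework and Setup

The units $(X_i,Y_i(0),Y_i(1))$, $i=1,\dots,n$, are i.i.d. Unit $i$ receives $A_i\in\{0,1\}$, and we observe $Y_i=Y_i(A_i)$. The target is $\tau=E\{Y(1)-Y(0)\}$. The law and the design may change with $n$.

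Let $P$ be the law of $X$, and put $\mu_a(x)=E\{Y(a)\mid X=x\}$ and $T_i=2A_i-1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(P)$, and $|\cdot|$ for the Euclidean norm. The constants $c$ and $M$ are fixed, and $C$ denotes a constant free of $n$.

The $\sigma$-field $\mathcal F_{i-1}$ contains the data of the first $i-1$ units and any random numbers drawn before unit $i$ arrives. Unit $i$ is independent of $\mathcal F_{i-1}$. We abbreviate $E(\cdot\mid\mathcal F_{i-1})$ to $E_{i-1}$.

**Assumption 1 (Sequential rule).** There are $\mathcal F_{i-1}$-measurable functions $\pi_i(\cdot)$ with values in $[c,1-c]$, which the analyst can evaluate, such that
$$\Pr\{A_i=1\mid\mathcal F_{i-1},X_i,Y_i(0),Y_i(1)\}=\pi_i(X_i).$$

Thus $\pi_i(x)$ is the probability with which unit $i$ would have been treated had its covariates been $x$. It may depend on past covariates, assignments and outcomes in any way.

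Our main example is *minimization* with a feature map $\phi$ and a coin of fixed bias $\rho\in(1/2,1)$:
$$\pi_i(x)=\tfrac12\big[1-\theta\,\mathrm{sgn}\{\Lambda_{i-1}^\top\phi(x)\}\big],\qquad \Lambda_i=\sum_{l\le i}T_l\,\phi(X_l),\qquad\theta=2\rho-1,\tag{1}$$
where $\mathrm{sgn}(0)=0$. When $\phi$ lists the level indicators of several factors, (1) is Pocock–Simon minimization with equal weights and the squared imbalance criterion.

Let $\bar\pi_i=i^{-1}\sum_{l\le i}\pi_l$ be the running average of the rule.

**Assumption 2 (Stability).** There is a nonrandom function $e$ with values in $[c,1-c]$ such that $n^{-1}\sum_iE\|\bar\pi_i-e\|^2\to0$.

The function $e$ may be unknown and may depend on $n$. The individual $\pi_i$ need not converge.

For adjustment we use $\mathcal F_{i-1}$-measurable working regressions $m_{ai}(\cdot)$, $a=0,1$, fitted to the units enrolled before $i$.

**Assumption 3 (Outcomes and working models).** For $a=0,1$:

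1. $EY(a)^4\le M$ and $E\,\mathrm{var}\{Y(a)\mid X\}\ge1/M$.
2. There is a nonrandom $m_a$ with $Em_a(X)^4\le M$ such that $\delta_{ai}=E\|m_{ai}-m_a\|^2$ satisfies $\max_i\delta_{ai}\le M$ and $n^{-1}\sum_i\delta_{ai}\to0$.

The limit $m_a$ need not equal $\mu_a$, and no rate is required. Define the oracle summand
$$u_i^*=m_1(X_i)-m_0(X_i)+\frac{A_i\{Y_i-m_1(X_i)\}}{e(X_i)}-\frac{(1-A_i)\{Y_i-m_0(X_i)\}}{1-e(X_i)}.$$
Our benchmark $\sigma^2_{\rm ind}$ is the variance that $u_i^*$ would have if units were assigned independently with probability $e(X_i)$.

Suppose that $e$ is constant and $m_a$ is a least squares projection with an intercept. Then $\sigma^2_{\rm ind}$ is the familiar variance $\sigma^2_{\rm OLS}$ of the regression-adjusted estimator. It never exceeds the variance of the unadjusted estimator under simple randomization (Tsiatis et al., 2008).

## 3. A Design-Corrected Estimator Based on $U$-Statistics

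We first show that a correction is needed.

**Theorem 1.** Fix $\rho\in(1/2,1)$, $\eta\in(0,1)$ and $\varepsilon>0$. There is a law, not depending on $n$, with finitely many factors of at most three levels and bounded outcomes $Y(1)=Y(0)$, such that the following hold under Pocock–Simon minimization.

(a) The two-sample $t$-statistic converges to a centered normal law with variance at least $(1-\eta)/\eta-\varepsilon$.

(b) The $t$-statistic for $A$ in the regression of $Y$ on $A$ and the main effects of all factors converges to a centered normal law with variance at least $1/\eta-\varepsilon$.

Both statements hold for classical and for sandwich standard errors. Hence the limiting type I error of either test can be arbitrarily close to one.

For example, $\eta=1/4$ gives a nominal 5% adjusted test whose limiting size exceeds 32%.

The mechanism is simple. In a subgroup of prevalence $\eta$, all factors but one take a common level, such as "not applicable". Outside the subgroup, the remaining factor is outvoted by the others and rarely affects an assignment. The subgroup must then cancel the imbalance in this factor that the rest of the trial creates.

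To see how to repair the analysis, consider the natural adjusted summand. Write $\pi_{1i}=\pi_i$ and $\pi_{0i}=1-\pi_i$, define $\bar\pi_{ai}$ likewise, and put
$$u_i=\sum_{a=0}^1(2a-1)\Big[m_{ai}(X_i)+\frac{\mathbb 1\{A_i=a\}}{\bar\pi_{ai}(X_i)}\{Y_i-m_{ai}(X_i)\}\Big].$$
Given the past, its bias is
$$B_i=E_{i-1}u_i-\tau=\sum_a(2a-1)\langle d_{ai},\mu_a-m_{ai}\rangle,\qquad d_{ai}=\frac{\pi_{ai}}{\bar\pi_{ai}}-1.$$
The $B_i$ vanish for correct working models. Otherwise they are serially dependent, and their sum can inflate the variance or shift the mean.

The key observation is that $B_i$ is a population average, and that the units enrolled from time $i$ onward are a fresh sample from that population. Define
$$\Gamma_{aj}=m_{aj}(X_j)+\frac{\mathbb 1\{A_j=a\}}{\pi_{aj}(X_j)}\{Y_j-m_{aj}(X_j)\},$$
$$H_{ij}=\sum_a(2a-1)\,d_{ai}(X_j)\{\Gamma_{aj}-m_{ai}(X_j)\},\qquad i\le j.$$
The kernel $H_{ij}$ replays the rule of time $i$ on the covariates of unit $j$. Since $E(\Gamma_{aj}\mid\mathcal F_{j-1},X_j)=\mu_a(X_j)$, we have
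$$E_{j-1}H_{ij}=B_i\qquad(i\le j).\tag{2}$$
The *design-corrected estimator* is
$$\hat\tau=\frac1n\sum_{i=1}^n\hat\psi_i,\qquad\hat\psi_i=u_i-\hat B_i,\qquad\hat B_i=\frac1{n-i+1}\sum_{j\ge i}H_{ij}.\tag{3}$$
The correction has no tuning parameter and takes $O(n^2)$ evaluations of the rule and the fits.

We also use a version with independent fair signs $\zeta_i$, drawn independently of the trial:
$$\tilde\tau=\frac1n\sum_i\tilde\psi_i,\qquad\tilde\psi_i=\hat\psi_i+\zeta_i\hat B_i.$$
Its limit law will depend on the rule only through $e$.

**Remark 1.** Estimating a bias by a second-order $U$-statistic follows Robins et al. (2008) and Gu et al. (2025). There the kernel comes from the working model, whereas here it comes from the randomization rule. Removing the bias of adaptive sampling by a martingale correction is in the spirit of Deshpande et al. (2018), who treat correctly specified linear models.

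## 4. Statistical Properties of the Design-Corrected Estimator

### 4.1 General sequential rules

Define the oracle drift
$$b_i=E_{i-1}u_i^*-\tau=\langle\pi_i-e,h^*\rangle,\qquad h^*=\frac{\mu_1-m_1}{e}+\frac{\mu_0-m_0}{1-e},$$
and put
$$\sigma^2=\sigma^2_{\rm ind}-\frac1n\sum_iEb_i^2\ \le\ \sigma^2_{\rm ind}.$$
One statement below uses the condition
$$\frac1n\sum_i(b_i^2-Eb_i^2)\xrightarrow{P}0.\tag{4}$$

**Theorem 2.** Let Assumptions 1 and 3 hold.

(a) For every $n$ and every rule, $E\hat\tau=\tau$ and $\mathrm{var}(\hat\tau)\le C/n$, where $C$ depends only on $c$ and $M$.

Now let Assumption 2 hold as well.

(b) $n\,\mathrm{var}(\hat\tau)=\sigma^2+o(1)$.

(c) $\sqrt n(\tilde\tau-\tau)/\sigma_{\rm ind}\xrightarrow{d}\mathrm N(0,1)$.

(d) If (4) holds, then $\sqrt n(\hat\tau-\tau)/\sigma\xrightarrow{d}\mathrm N(0,1)$.

The theorem places no condition on the dimension, smoothness or entropy of the rule. We next specialize it to linear working models. Call a random vector $V\in\mathbb R^p$ *regular* if $|V|^2\le Mp$ and, for all unit vectors $v$,
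$$E(v^\top V)^2\ge1/M,\qquad E(v^\top V)^4\le M.$$

**Corollary 1.** Let Assumptions 1 and 3(1) hold, let $V=V(X)$ be regular, and let $p=o(n)$. Take $m_{ai}(x)=V(x)^\top\beta_{ai}$, where $\beta_{a1}=0$ and
$$\beta_{a,i+1}=\beta_{ai}+\frac1{\sqrt{np}}\,\frac{\mathbb 1\{A_i=a\}}{\pi_{ai}(X_i)}\,(Y_i-V_i^\top\beta_{ai})V_i.$$
Then Assumption 3(2) holds for large $n$, with a larger $M$ and with $m_a$ the least squares projection of $Y(a)$ on $V$. In particular, if $V$ contains an intercept and the rule is stable with constant $e$, then $n\,\mathrm{var}(\hat\tau)\le\sigma^2_{\rm OLS}+o(1)$.

**Remark 2.** If $m_a=\mu_a$, then $b_i=0$ and $\sigma^2$ is the semiparametric efficiency bound at the propensity score $e$. Li and Simchi-Levi (2026) show that this bound, taken at the average propensity, is the benchmark for locally unbiased estimation in sequential experiments. Theorem 2 attains it under every stable rule, however slowly the fits converge.

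### 4.2 Minimization

**Theorem 3.** Let Assumptions 1 and 3 hold.

(a) Suppose that $\pi_i(x)=g\{\Lambda_{i-1},\phi(x)\}$, where $\Lambda$ is a positive Harris recurrent Markov chain. Suppose that the chain, $g$ and the law of $\phi(X)$ do not depend on $n$. Then Assumption 2 and (4) hold. This includes Pocock–Simon minimization with any fixed law of the factors.

(b) Consider Pocock–Simon minimization on $K$ independent factors, each uniform on its levels, with $p$ levels in total. If $K^2p=o(n)$, then Assumption 2 holds with $e=1/2$.

(c) Consider rule (1), where $\phi(X)\in\mathbb R^p$ is regular and $|\phi(X)|^2\ge p/M$. If $p\to\infty$ and $p=o(n)$, then Assumption 2 holds with $e=1/2$, and (4) holds.

Part (a) allows unequal allocation, where $e$ can be an unknown nonconstant function. The mean shift found by Liu et al. (2025) therefore does not affect $\hat\tau$. Part (b) covers a fixed number of factors with $o(n)$ sites. It also covers $o(n^{1/3})$ binary factors, so the strata may far outnumber the units. Part (c) needs no independence, symmetry or density. With Corollary 1, it shows that $p=o(n)$ covariates can be used in both the design and the analysis.

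### 4.3 The rule is needed

Estimator (3) uses the values $\pi_i(X_j)$ for $j\ne i$, whereas trial records often contain only $\pi_i(X_i)$. The additional values cannot be dispensed with.

**Theorem 4.** Fix $\rho\in(1/2,1)$. There are families $\mathcal G_n$ of laws and rules such that $\pi_i\in\{\rho,1-\rho\}$, $\Pr(A_i=1\mid X_1,\dots,X_n)=1/2$, and Assumptions 1–3 hold uniformly with $e=1/2$ and $m_{ai}=0$. For these families,
$$\sup_{\mathcal G_n}nE(\hat\tau-\tau)^2\to4,\qquad\liminf_{n\to\infty}\ \inf_{\check\tau}\ \sup_{\mathcal G_n}nE(\check\tau-\tau)^2\ge\frac1{\rho(1-\rho)},$$
where $\check\tau$ ranges over all functions of $\{X_i,A_i,Y_i,\pi_i(X_i)\}_{i\le n}$.

The ratio of the two limits is at least $1.96$ for $\rho=0.85$ and at least $2.77$ for $\rho=0.9$.

## 5. Valid Inference with the Design-Corrected Estimator

Let $\hat\sigma^2$ and $\tilde\sigma^2$ be the sample variances of the $\hat\psi_i$ and the $\tilde\psi_i$. Define
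$$\widehat{\rm CI}=\hat\tau\pm z_{1-\alpha/2}\,\hat\sigma/\sqrt n,\qquad\widetilde{\rm CI}=\tilde\tau\pm z_{1-\alpha/2}\,\tilde\sigma/\sqrt n.$$
For a prespecified target $e$ with values in $[c,1-c]$, such as $e=1/2$, define the diagnostic
$$\hat\Delta=\frac1n\sum_i\{\bar\pi_i(X_i)-e(X_i)\}^2.$$

**Theorem 5.** Let Assumptions 1 and 3 hold.

(a) Under Assumption 2, $\tilde\sigma^2-\sigma^2_{\rm ind}\xrightarrow{P}0$ and $\Pr(\tau\in\widetilde{\rm CI})\to1-\alpha$.

(b) Under Assumption 2 and (4), $\hat\sigma^2-\sigma^2\xrightarrow{P}0$ and $\Pr(\tau\in\widehat{\rm CI})\to1-\alpha$.

(c) For every sequence of rules, stable or not, and every $t_n\downarrow0$,
$$\limsup_{n\to\infty}\Pr\big(\hat\Delta\le t_n,\ \tau\notin\widetilde{\rm CI}\big)\le\alpha.$$

Suppose that we report $\widetilde{\rm CI}$ when $\hat\Delta\le t_n$, and $\hat\tau\pm n^{-1/2}\log n$ otherwise. By Theorems 2(a) and 5(c), the asymptotic coverage is at least $1-\alpha$ under every rule satisfying Assumption 1. If the rule is stable at the target, then $\hat\Delta\xrightarrow{P}0$. The check is then passed with probability tending to one, provided $t_n$ decreases slowly enough.

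## 6. Discussion

Minimization can invalidate the standard analyses. With the design correction, valid assumption-lean inference is available for general sequential rules, and stable rules incur no asymptotic loss relative to independent assignment.

**Practical recommendation.** A trial that uses minimization should archive the enrollment order and the allocation code. If stratifying on all joint levels is infeasible, (3) can be reported together with $\hat\Delta$. The example in Theorem 1 uses many factors. It rules out a general guarantee, but does not show that inflation is large in a typical trial. We have not studied finite-sample performance numerically.

**Extensions.** Assumption 1 excludes rules with deterministic steps. Permuted blocks within fixed strata are covered by Gu et al. (2025), but deterministic minimization on many covariates remains open. We also have not proved stability for the Pocock–Simon rule with a growing number of dependent or non-uniform factors, because its level indicators are not regular. Theorem 5(c) still applies in that case. Finally, the correction relies on identically distributed arrivals, and time trends would need a separate treatment.

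## References

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv preprint.

Bibaut, A., Dimakopoulou, M., Kallus, N., Chambaz, A. and van der Laan, M. (2021). Post-contextual-bandit inference. *NeurIPS*.

Bugni, F. A., Canay, I. A. and Shaikh, A. M. (2019). Inference under covariate-adaptive randomization with multiple treatments. *Quantitative Economics*.

Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. *ICML*.

Erdős, P. (1945). On a lemma of Littlewood and Offord. *Bull. Amer. Math. Soc.*

FDA (2023). *Adjusting for Covariates in Randomized Clinical Trials for Drugs and Biological Products*.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*.

Gu, Y., Liu, L. and Ma, W. (2025). Assumption-lean covariate adjustment under covariate adaptive randomization when $p=o(n)$. arXiv:2512.20046.

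Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S. and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. *PNAS*.

Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv preprint.

Johnson, V. P., Gekhtman, M. and Kuznetsova, O. M. (2024). Validity of tests for time-to-event endpoints in studies with the Pocock and Simon covariate-adaptive randomization. *Stat. Biopharm. Res.*

Kato, M. (2021). Adaptive doubly robust estimator from non-stationary logging policy under a convergence of average probability. arXiv preprint.

Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.

Liu, X., Hu, F. and Ma, W. (2025). The properties of covariate-adaptive randomization procedures with possibly unequal allocation ratio. *Ann. Appl. Stat.*

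Ma, W., Hu, F. and Zhang, L.-X. (2015). Testing hypotheses of covariate-adaptive randomized clinical trials. *JASA*.

Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of covariate adaptive randomization procedures and their properties. *JASA*.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. *Biometrics*.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections*.

Tao, Y. and Zhang, L.-X. (2026). Theoretical properties of covariate-adaptive randomization with a diverging number of covariates. arXiv:2608.13442.

Tsiatis, A. A., Davidian, M., Zhang, M. and Lu, X. (2008). Covariate adjustment for two-sample treatment comparisons in randomized clinical trials. *Stat. Med.*

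van der Laan, M. J. (2008). The construction and analysis of adaptive group sequential designs. U.C. Berkeley working paper.

Ye, T., Yi, Y. and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. *Biometrika*.

Zhan, R., Hadad, V., Hirshberg, D. A. and Athey, S. (2021). Off-policy evaluation via adaptive weighting with data from contextual bandits. *KDD*.

Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without inflated variances. arXiv:2602.10760.

Zhang, W. and van der Laan, M. (2025). Efficient statistical estimation for sequential adaptive experiments with implications for adaptive designs. arXiv preprint.

Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024). Consistent covariances estimation for stratum imbalances under minimization method for covariate-adaptive randomization. *Scand. J. Stat.*

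# Appendix

Appendix A proves the main results. It uses two lemmas, which are stated and proved in Appendix B.

## A. Proofs of the Main Results

### A.1 Proof of Theorem 1

There are $K+1$ factors $L,Z_1,\dots,Z_K$. With probability $\eta$ a unit belongs to the *subgroup*, and then $Z_1=\dots=Z_K=0$. Otherwise the $Z_k$ are independent fair signs. The factor $L$ is an independent fair sign. Set $Y(0)=Y(1)=L\cdot\mathbb 1\{\text{subgroup}\}$.

Let $D_0$ and $D_1$ be the running sums of $T_i$ inside and outside the subgroup. Let $G=\sum T_iL_i$ and $Q_k=\sum T_iZ_{ik}$. These variables determine $\Lambda$. For an arriving unit, $2\Lambda^\top\phi=U+LG$, where
$$U=\begin{cases}(2K+1)D_0+D_1&\text{in the subgroup},\\ D_0+(K+1)D_1+\sum_kQ_kZ_k&\text{outside it.}\end{cases}$$
Write $G=F+W$, where $F=\sum T_iY_i$ is the contribution of the subgroup.

**Step 1: reduction.** By Lemma 1(b), the returns of $\Lambda$ to zero split the trial into i.i.d. cycles whose lengths have all moments. The increment of $F$ over a cycle is symmetric. Hence $F_n/\sqrt n\to\mathrm N(0,s^2)$, where $s^2$ is the second moment of that increment divided by the mean cycle length.

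Since $\Lambda_n=O_P(1)$, regressing $T$ on the level indicators gives fitted values that are uniformly $O_P(1/n)$. Both treatment effect estimates therefore equal $2F_n/n+O_P(1/n)$. The variance of $Y$ is $\eta$, and its projection on the main effects is $\eta L$. So $n$ times the squared standard errors, of either type, converge to $4\eta$ and $4\eta(1-\eta)$. It suffices to prove
$$\liminf_{K\to\infty}s^2\ge1-\eta.\tag{5}$$

Call the stretch between consecutive zeros of $G$ an *excursion*. Reversing every $L_i$ within one excursion preserves the law of the trial. Indeed, it leaves $LG$, the assignments, $D_0$, $D_1$ and the $Q_k$ unchanged. It reverses that excursion's increment of $F$, which equals minus its increment of $W$. Cross products between excursions in a cycle thus have mean zero. The cycle formula for the stationary law then gives
$$s^2=E^\circ W_R^2/E^\circ R.\tag{6}$$
Here $E^\circ$ refers to the stationary chain conditioned on $G_0=0$, with $W_0=0$, and $R$ is the next zero of $G$. In the rest of this proof, $E$ and $\Pr$ refer to the stationary chain.

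**Step 2: tightness, uniformly in $K$.** Apply Lemma 1(b) and Jensen's inequality over $L$ and the $Z_k$:
$$\eta E|(2K+1)D_0+D_1|+(1-\eta)E|D_0+(K+1)D_1|\le(K+1)/\theta.$$
The matrix of these two linear forms has smallest singular value at least $K$. So $E|D_0|+E|D_1|$ is bounded uniformly in $K$.

The conditional mean of the increment of $G$ is $-\theta/2$ times the average of $\mathrm{sgn}(U+G)-\mathrm{sgn}(U-G)$ over the arriving unit. This difference has the sign of $G$ or is zero, and it equals $2\,\mathrm{sgn}(G)$ when $|U|<|G|$. Stationarity of $G^2$ therefore implies
$$E\big[|G|\,\mathbb 1\{D_0=0,\ |D_1|<|G|\}\big]\le1/(2\theta\eta).$$
Take integers $r\ge B$, and a state with $|D_0|,|D_1|\le B$ and $|G|>r+B$. With probability at least $\{\eta(1-\rho)\}^B$, the next $|D_0|$ units belong to the subgroup and bring $D_0$ to zero. At that time $|G|>r\ge|D_1|$. A union bound over the $B+1$ possible times gives
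$$\Pr(|D_0|,|D_1|\le B,\ |G|>r+B)\le\frac{B+1}{2\theta\eta\, r\,\{\eta(1-\rho)\}^B}.$$
Letting $r\to\infty$ and then $B\to\infty$ shows that $G$ is tight uniformly in $K$.

Let $H$ be the first time $t\ge0$ with $G_t=0$. From $|G|\le B$, zero is reached within $B$ steps with probability at least $(1-\rho)^B$. Inspect the $2k$ times $0,B,\dots,(2k-1)B$. By Markov's inequality, more than $k$ of them have $|G|>B$ with probability at most $2\Pr(|G|>B)$. Hence
$$\Pr(H>2kB)\le2\Pr(|G|>B)+\{1-(1-\rho)^B\}^k.$$
So $H$ is also tight uniformly in $K$.

**Step 3: $W$ has almost no drift.** Let $\gamma_t$ be the conditional mean of $W_{t+1}-W_t$, and let $J$ be the number of nonzero $Q_k$. The drift $|\gamma|$ is at most the conditional probability that $|U|\le|G|$ for a unit outside the subgroup. A sum of $J$ nonzero numbers with independent fair signs has atoms of mass at most $J^{-1/2}$ (Erdős, 1945). Thus
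$$|\gamma|\le\min\{1,(2|G|+1)J^{-1/2}\}.$$

Put $q_k=\mathrm{sgn}(Q_k)$, or $q_k=1$ if $Q_k=0$. After a unit outside the subgroup is assigned, $Q_k\ne0$ for every $k$ with $TZ_k=q_k$. By Hoeffding's inequality, both values of $T$ give at least $K/4$ such $k$, except with probability $2\exp(-K/8)$. Subgroup units do not change the $Q_k$. Stationarity gives $\Pr(J<K/4)\le2\exp(-K/8)$. With Step 2, it follows that $E|\gamma|\to0$ as $K\to\infty$.

**Step 4: conclusion.** The martingale $W_t'=W_t-\sum_{i<t}\gamma_i$ has increments bounded by 2, with conditional variances $1-\eta-\gamma_t^2$. Fix an integer $N$. Let $\chi(w)=w^2$ for $|w|\le2N$, extended linearly with slopes $\pm4N$. Then $\chi$ is convex and $4N$-Lipschitz, and $\chi(w)\le w^2$. Since $E^\circ R<\infty$, optional stopping and Jensen's inequality give
$$\begin{aligned}E^\circ W_R^2&\ge E^\circ\chi(W'_{R\wedge N})-4N\,E^\circ\sum_{t<R}|\gamma_t|\\&\ge(1-\eta)E^\circ(R\wedge N)-(4N+1)\,E^\circ\sum_{t<R}|\gamma_t|.\end{aligned}$$
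By Kac's formula, $E^\circ(R\wedge N)=\Pr(H<N)\,E^\circ R$ and $E^\circ\sum_{t<R}|\gamma_t|=E|\gamma|\,E^\circ R$. By (6),
$$s^2\ge(1-\eta)\Pr(H<N)-(4N+1)E|\gamma|.$$
Let $K\to\infty$ and then $N\to\infty$ to obtain (5). ∎

### A.2 Proof of Theorem 2

Let $w_j=\sum_{i\le j}H_{ij}/(n-i+1)$. Then $\sum_jw_j=\sum_i\hat B_i$, and (2) gives $\sum_jE_{j-1}w_j=\sum_iB_i$. We obtain the exact martingale representation
$$n(\hat\tau-\tau)=\sum_j\{(u_j-w_j)-E_{j-1}(u_j-w_j)\}.\tag{7}$$
This proves unbiasedness.

With $\kappa_{aj}$ and $\ell_j$ as in Lemma 2, the contribution of arm $a$ to $w_j$ is, up to sign,
$$\kappa_{aj}(X_j)\{\Gamma_{aj}-m_a(X_j)\}-\sum_{i\le j}\frac{\{d_{ai}(m_{ai}-m_a)\}(X_j)}{n-i+1}.$$
Moreover, $|\Gamma_{aj}-m_a(X_j)|\le C|Y_j(a)-m_a(X_j)|+C|(m_{aj}-m_a)(X_j)|$. All the random functions here are $\mathcal F_{j-1}$-measurable, and unit $j$ is independent of $\mathcal F_{j-1}$. We apply the Cauchy–Schwarz inequality and Lemma 2(a) to the first term. We apply Lemma 2(b), pointwise in $x$, to the second. This yields
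$$\frac1n\sum_jEw_j^2\le C\sum_a\Big[\Big(\frac1n\sum_jE\!\int\kappa_{aj}^4\,dP\Big)^{1/2}+\frac1n\sum_j\ell_j^2\delta_{aj}\Big].\tag{8}$$
The right side is bounded by Lemma 2(a). Since $Eu_j^2\le C$, part (a) follows from (7).

Now let Assumption 2 hold. The first term of (8) tends to zero by Lemma 2(c). The second is at most $C(n^{-1}\sum_j\delta_{aj}^2)^{1/2}$, which also tends to zero. Next,
$$|u_j-u_j^*|\le C\sum_a\big\{|m_{aj}-m_a|(X_j)+|Y_j(a)-m_a(X_j)|\,|\bar\pi_j-e|(X_j)\big\},$$
so $n^{-1}\sum_jE(u_j-u_j^*)^2\to0$. With $\xi_j=u_j^*-\tau-b_j$, orthogonality of martingale differences in (7) gives
$$\sqrt n(\hat\tau-\tau)=n^{-1/2}\sum_j\xi_j+o_{L_2}(1).\tag{9}$$

Let $v_a(x)$ be the conditional mean of $(u_j^*-\tau)^2$ given $X_j=x$ and $A_j=a$. It does not depend on the past, and $\|v_a\|\le C$. By Lemma 2(c),
$$\frac1n\sum_j(E_{j-1}\xi_j^2+b_j^2)=\langle\bar\pi_n,v_1\rangle+\langle1-\bar\pi_n,v_0\rangle=\sigma^2_{\rm ind}+o_{L_1}(1).\tag{10}$$
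Taking expectations proves (b).

By Assumption 3, $E_{j-1}\xi_j^2\ge c/M$ and $E\xi_j^4\le C$. Under (4), display (10) shows that the average conditional variance is $\sigma^2+o_P(1)$. The martingale central limit theorem, with Lyapunov's condition, gives (d).

By (2), $E(\hat B_i-B_i)^2\le C/(n-i+1)$. Also $E(B_i-b_i)^2\le E(u_i-u_i^*)^2$. Hence
$$\frac1n\sum_iE(\hat B_i-b_i)^2\to0.\tag{11}$$
The signs are independent of the data, so (9) and (11) give
$$\sqrt n(\tilde\tau-\tau)=n^{-1/2}\sum_j(\xi_j+\zeta_jb_j)+o_{L_2}(1).$$
After adding $\zeta_1,\dots,\zeta_j$ to $\mathcal F_j$, these summands are martingale differences with conditional variances $E_{j-1}\xi_j^2+b_j^2$. Part (c) follows from (10). ∎

### A.3 Proof of Corollary 1

This is the standard argument for online gradient descent. Let $\beta_a$ be the projection coefficient. Regularity gives $|\beta_a|\le C$ and $Em_a(X)^4\le C$. Put $s=(np)^{-1/2}$ and $r_i=E|\beta_{ai}-\beta_a|^2$. Expanding the update gives
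$$r_{i+1}\le r_i-2s\,\delta_{ai}+s^2(Mp/c)\{EY(a)^2+\delta_{ai}\}.$$
For large $n$ we have $sMp/c\le1$, so $r_{i+1}\le r_i-s\,\delta_{ai}+C/n$. Therefore $\delta_{ai}\le Cr_i\le C$ and $n^{-1}\sum_i\delta_{ai}\le C\sqrt{p/n}$. ∎

### A.4 Proof of Theorem 3

**Part (a).** Let $e(x)$ be the stationary mean of $g\{\Lambda,\phi(x)\}$. The ergodic theorem gives $\bar\pi_i(x)\to e(x)$ almost surely for each $x$. Bounded convergence gives Assumption 2. In the same way, $n^{-1}\sum_i(\pi_i-e)(x)(\pi_i-e)(x')$ converges in mean, in $L_2(P\otimes P)$, to a nonrandom kernel. Integrating against $h^*(x)h^*(x')$ proves (4). Lemma 1(b) covers the Pocock–Simon rule.

**Part (b).** Let factor $k$ have $p_k$ levels, with imbalances $D_{kl}$. Put $S_t(x)=\mathrm{sgn}\{\Lambda_t^\top\phi(x)\}$.

For two distinct levels $l,l'$, the difference $D_{kl}-D_{kl'}$ moves by $\pm1$ with probability $2/p_k$ at each step. The other factors are independent of factor $k$, and the sign function is monotone. So a move is at least as likely to be toward zero as away from it. By comparison with a lazy simple random walk, the difference started at $d$ avoids zero for $m$ steps with probability at most $C|d|\sqrt{p_k/m}$. Once it reaches zero, the future law is invariant under exchanging $l$ and $l'$.

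Changing one factor at a time, we obtain
$$|E_t\{S_{t+m}(x)-S_{t+m}(x')\}|\le C\sum_k|d_k|\sqrt{p_k/m}\le C\Big(\sum_kd_k^2\Big)^{1/2}\sqrt{p/m},$$
where $d_k=D_{kx_k}-D_{kx_k'}$ at time $t$.

Draw $x$ and $x'$ independently from $P$. The $d_k$ are then independent and symmetric. By Khintchine's inequality, the mean of $(\sum_kd_k^2)^{1/2}$ is at most $C\int|\Lambda_t^\top\phi|\,dP$. With $S_t^\circ=S_t-\langle S_t,1\rangle$, Lemma 1(a) gives
$$\frac1j\sum_{t<j}E\int|E_tS^\circ_{t+m}|\,dP\le CK\sqrt{p/m}.$$
The bounded terms $S^\circ_{t+m}-E_tS^\circ_{t+m}$ are uncorrelated at lags of at least $m$. Their average over $t<j$ therefore has mean norm $O(\sqrt{m/j})$.

Finally, $\sum_{i\le j}T_i+\theta\sum_{t<j}\langle S_t,1\rangle$ is a martingale with bounded increments. Lemma 1(a) also gives $E(\sum_{i\le j}T_i)^2\le(p/K)E|\Lambda_j|^2\le pj$. Combining these bounds, for $j\ge m$,
$$E\int|\bar\pi_j-\tfrac12|\,dP\le C\big(K\sqrt{p/m}+\sqrt{m/j}+\sqrt{p/j}\big).$$
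Choose $m$ with $K^2p=o(m)$ and $m=o(n)$.

**Part (c).** We compare the rescaled imbalance with a chain that is symmetric and contracting. Write $V=\phi(X)$ and $\lambda_t=\Lambda_t/p$. Let $g_\varepsilon(y)=(y^2+\varepsilon^2)^{1/2}$, $s_\varepsilon=g_\varepsilon'$ and $s_0=\mathrm{sgn}$. Define
$$S_\varepsilon(\lambda)=s_\varepsilon\{\lambda^\top\phi(\cdot)\}\in L_2(P),\qquad f_\varepsilon(\lambda)=E\{Vs_\varepsilon(\lambda^\top V)\}.$$
Regularity gives $|f_\varepsilon|\le C$ and $|f_\varepsilon(\lambda)-f_0(\lambda)|\le C\|S_\varepsilon(\lambda)-S_0(\lambda)\|$.

An increment of $\lambda_t$ has conditional mean $-\theta f_0(\lambda_t)/p$ and second moment matrix $E(VV^\top)/p^2$. The *comparison chain* is
$$\lambda'_{t+1}=\Phi(\lambda_t')+\zeta_{t+1}V_{t+1}/p,\qquad\Phi(\lambda)=\lambda-\theta f_\varepsilon(\lambda)/p,$$
with independent fair signs $\zeta_t$. Fix $0<\varepsilon\le\delta\le1$ and an integer $N\ge1$. Put $k=Np$, and let $\mathrm{av}$ denote the average over $0\le t<k$. Below, $p$ is large and $C$ does not depend on $\varepsilon$, $\delta$ or $N$.

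*Step 1: near-ties are rare.* For either chain, from any starting point, let $y_t$ be the inner product of its state with $\phi(x)$. Here $x\sim P$ is independent of the chain. Given $x$ and the past, the increment of $y_t$ has second moment between $1/(M^2p)$ and $C/p$. Its third absolute moment is at most $Cp^{-3/2}$. The absolute value of its conditional mean integrates over $x$ to at most $C/p$. Taylor's formula gives
$$Eg_\delta(y_{t+1})-Eg_\delta(y_t)\ge\frac{Eg_\delta''(y_t)}{2M^2p}-\frac Cp-\frac{C}{\delta^2p^{3/2}}.$$
The left sides sum over $t<k$ to at most $E|y_k-y_0|\le CN$. Hence $\mathrm{av}\,Eg_\delta''(y_t)\le C$. Since $(s_\delta-s_0)^2\le\delta g_\delta''$ and $\mathbb 1\{|y|\le\delta\}\le3\delta g_\delta''(y)$, both chains satisfy
$$\mathrm{av}\,E\|S_\delta(\lambda_t)-S_0(\lambda_t)\|^2\le C\delta,\qquad\mathrm{av}\Pr(|y_t|\le\delta)\le C\delta.\tag{12}$$
The same bounds hold with $\varepsilon$ in place of $\delta$.

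*Step 2: the comparison chain forgets its start.* The map $f_\varepsilon$ is the gradient of a convex function whose Hessian has norm at most $C/\varepsilon$. So $0\preceq\nabla\Phi\preceq I$ for large $p$, and
$$|\Phi(\lambda')-\Phi(\lambda'')|^2\le|\lambda'-\lambda''|^2-\frac\theta p\int\{s_\varepsilon(y')-s_\varepsilon(y'')\}(y'-y'')\,dP,$$
where $y'=\lambda'^\top\phi$ and $y''=\lambda''^\top\phi$. The integrand is nonnegative. It is at least $\delta/2$ when $|y'|>\delta$ and $\mathrm{sgn}(y')\ne\mathrm{sgn}(y'')$.

Run two copies with the same noise, from $\lambda_0'=\lambda$ and $\lambda_0''=0$. Summing over $t<k$ and using (12),
$$\mathrm{av}\,E\|S_0(\lambda_t')-S_0(\lambda_t'')\|^2\le C\delta+C|\lambda|^2/(\delta N).\tag{13}$$

*Step 3: Lindeberg replacement.* Let $\int h^4\,dP\le1$ and $r\in\{1,2\}$. For $t\le k$, put
$$\Psi_t(\lambda)=E\{\langle h,S_\delta(\lambda_t')\rangle^r\mid\lambda_0'=\lambda\}.$$
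By Hölder's inequality and the fourth moment bound, the second and third derivatives of $\Phi$ have multilinear norms $O(1/p)$, for fixed $\varepsilon$. For the same reason, the first three derivatives of $\Psi_0$ are bounded, and $|\nabla\Psi_0|\le C/\delta$. Since $\Phi$ is nonexpansive, the chain rule gives $|\nabla\Psi_t|\le C/\delta$. It also bounds the second and third derivatives of $\Psi_t$ by a constant that depends on $(\varepsilon,\delta,N)$ but not on $p$.

From a common point $\lambda$, the second moment matrices of the two increments differ by $\theta^2f_\varepsilon f_\varepsilon^\top/p^2$. Both increments have norm $O(p^{-1/2})$. The two one-step expectations of $\Psi_t$ therefore differ by at most
$$\frac C{\delta p}\|S_\varepsilon(\lambda)-S_0(\lambda)\|+O(p^{-3/2}).$$
Now telescope $E\{\Psi_{t-i-1}(\lambda_{i+1})-\Psi_{t-i}(\lambda_i)\}$ over $i<t$, and use (12) with $\varepsilon$. Uniformly in $t\le k$, $\lambda$ and $h$,
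$$\big|E\{\Psi_0(\lambda_t)\mid\lambda_0=\lambda\}-\Psi_t(\lambda)\big|\le CN\sqrt\varepsilon/\delta+o(1).\tag{14}$$

*Step 4: conclusion.* Let $a_r(h)=\mathrm{av}\,E\langle h,S_0(\lambda_t'')\rangle^r$. The law of $\lambda_t''$ is symmetric, so $a_1(h)=0$. Combining (12)–(14),
$$\Big|E\big[\mathrm{av}\,\langle h,S_0(\lambda_t)\rangle^r\mid\lambda_0=\lambda\big]-a_r(h)\Big|\le C\Big(\sqrt\delta+\frac{|\lambda|}{\sqrt{\delta N}}+\frac{N\sqrt\varepsilon}\delta\Big)+o(1).\tag{15}$$
For $r=1$, the supremum over $h$ bounds the $L_{4/3}(P)$ norm of the conditional mean of $\mathrm{av}\,S_0(\lambda_t)$.

Regularity and Hölder's inequality give $\int|\lambda^\top\phi|\,dP\ge|\lambda|/M^2$. So Lemma 1(a) yields $j^{-1}\sum_{t<j}E|\lambda_t|\le C$.

For $j\ge\sqrt{np}$, divide $[0,j)$ into blocks of length $k$, discarding at most $2k=o(j)$ terms. By averaging over the $k$ possible offsets, we can choose the blocks so that $E|\lambda_t|$ averages to at most $C$ over their starting times. The block averages minus their conditional means are bounded martingale differences. Their average therefore tends to zero in mean square.

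By (15) with $r=1$, uniformly in $j\ge\sqrt{np}$,
$$E\int|\bar\pi_j-\tfrac12|\,dP\le C\big\{\sqrt\delta+(\delta N)^{-1/2}+N\sqrt\varepsilon/\delta\big\}+o(1).$$
Let $n\to\infty$, then $\varepsilon\to0$, then $N\to\infty$, and then $\delta\to0$. This proves Assumption 2. The same argument with $r=2$ and $h=h^*/C$ shows that $n^{-1}\sum_ib_i^2$ is arbitrarily close in $L_1$ to a nonrandom number. This proves (4). ∎

### A.5 Proof of Theorem 4

Let $\delta=n^{-1/8}$. Let $q$ be the squared-cosine density on $[-n^{-1/4},n^{-1/4}]$, whose Fisher information is $O(\sqrt n)$. The family is indexed by $|\tau|\le n^{-1/4}$ and by a function $f:\{1,\dots,n^3\}\to\{\pm1\}$. Take $X$ uniform on $\{1,\dots,n^3\}$, and
$$Y(a)=\tau(a-\tfrac12)+\delta f(X)+\epsilon,$$
with independent standard normal $\epsilon$.

The rule draws $\gamma\sim q$ once. At each step it draws independent signs $s_i(x)$ with means $\gamma f(x)/\delta$, and sets $\pi_i=(1+\theta s_i)/2$. Symmetry of $q$ gives $\Pr(A_i=1\mid X_1,\dots,X_n)=1/2$. Also $E\|\bar\pi_i-1/2\|^2\le n^{-1/4}+1/i$. With $m_a=0$, we have $\sigma^2_{\rm ind}\to4$ and $b_i=O(\delta)$ uniformly. Theorem 2(b) gives the first claim.

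For the second claim, put the prior $q$ on $\tau$ and the uniform prior on $f$. Condition on distinct values of $X_1,\dots,X_n$, which occur with probability at least $1-1/n$. Given $(\tau,\gamma)$, the triples $(s_i(X_i),A_i,Y_i)$ are then i.i.d., and the law of $(s,A)$ is free of the parameters. With $y=Y-\tau(A-1/2)$, the conditional density of $Y$ is
$$(2\pi)^{-1/2}\exp\{-(y^2+\delta^2)/2\}\,\{\cosh(\delta y)+(\gamma s/\delta)\sinh(\delta y)\}.$$

Consider the score in the direction $(1,-\theta/2)$ of $(\tau,\gamma)$. Since $\delta\to0$ and $\gamma/\delta\to0$, it equals
$$(A-\tfrac12-\theta s/2)\,y+o_{L_2}(1),$$
uniformly in the parameters. Its second moment tends to $\mathrm{var}(A\mid s)=\rho(1-\rho)$.

The van Trees inequality in this direction (Gill and Levit, 1995) bounds the Bayes risk for $\tau$ below by the reciprocal of the total information in the data and the prior. That total is $n\rho(1-\rho)\{1+o(1)\}+O(\sqrt n)$. The maximal risk is at least the Bayes risk, which proves the claim. ∎

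### A.6 Proof of Theorem 5

We have $\hat\psi_i-\tau=\xi_i+(u_i-u_i^*)-(\hat B_i-b_i)$. By Appendix A.2, the last two terms vanish in average mean square. The fourth moments of $\xi_i$ and $b_i$ are bounded, so
$$\hat\sigma^2=\frac1n\sum_iE_{i-1}\xi_i^2+o_P(1),\qquad\tilde\sigma^2=\frac1n\sum_i(E_{i-1}\xi_i^2+b_i^2)+o_P(1).$$
Parts (a) and (b) follow from (10) and Theorem 2.

For (c), put $t_n'=t_n+n^{-1/4}$. Let $J$ be the largest $j\in\{0,\dots,n\}$ with $\sum_{i\le j}\|\bar\pi_i-e\|^2\le nt_n'$. The event $\{J\ge i\}$ belongs to $\mathcal F_{i-1}$. Define a modified trial that coincides with the original through time $J$, and afterward uses the rule $e$ and the fits $m_a$. It satisfies Assumptions 1 and 3.

We show that the modified rule is stable. This is immediate on $\{J=0\}$. Otherwise let $r=\|\bar\pi_J-e\|$. Since $|\bar\pi_J-\bar\pi_i|\le(J-i)/J$, at least $rJ/2$ indices $i\le J$ satisfy $\|\bar\pi_i-e\|\ge r/2$. Thus $Jr^3\le8nt_n'$. For $i>J$, the modified running average is at distance $Jr/i$ from $e$. Its average squared distance over the whole trial is therefore at most
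$$t_n'+Jr^2/n\le t_n'+(8t_n')^{2/3}\to0.$$
So part (a) applies to the modified trial.

The difference $\hat\Delta-n^{-1}\sum_i\|\bar\pi_i-e\|^2$ is an average of bounded martingale differences, and is $O_P(n^{-1/2})$. Hence $\Pr(\hat\Delta\le t_n,\ J<n)\to0$. On $\{J=n\}$ the two trials give the same interval, which proves (c). ∎

## B. Preparatory Technical Results

The first lemma is the usual drift argument for minimization; see Hu and Zhang (2020).

**Lemma 1.** Consider rule (1).

(a) For every $j$,
$$E|\Lambda_j|^2\le jE|\phi(X)|^2,\qquad\frac1j\sum_{t<j}E\int|\Lambda_t^\top\phi|\,dP\le\frac{E|\phi(X)|^2}{2\theta}.$$

(b) For Pocock–Simon minimization with a fixed law, $\Lambda$ is an irreducible chain on a lattice, and its return time to zero has an exponential moment. Its stationary law has all moments and satisfies $E\int|\Lambda^\top\phi|\,dP=E|\phi(X)|^2/(2\theta)$.

*Proof.* Expanding the square gives
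$$E_t|\Lambda_{t+1}|^2=|\Lambda_t|^2-2\theta\int|\Lambda_t^\top\phi|\,dP+E|\phi(X)|^2.$$
Summing over $t$ proves (a).

In (b), every step can be reversed with positive probability. So the chain is irreducible on the lattice generated by the possible feature vectors. The map $\lambda\mapsto\int|\lambda^\top\phi|\,dP$ is a norm on their span. By the display and Jensen's inequality, $|\Lambda_t|$ has uniformly negative drift outside a finite set. Its increments are bounded, so $\exp(s|\Lambda_t|)$ satisfies a geometric drift condition for small $s>0$. This gives the moment statements. Taking stationary expectations in the display gives the identity. ∎

**Lemma 2.** Let Assumption 1 hold, and put
$$\kappa_{aj}=\sum_{i\le j}\frac{d_{ai}}{n-i+1},\qquad\ell_j=1+\log\frac n{n-j+1}.$$

(a) $|\kappa_{aj}|\le C\ell_j$, and $n^{-1}\sum_j\ell_j^q$ is bounded for each fixed $q>0$.

(b) For real $z_1,\dots,z_n$, $\ \sum_j\{\sum_{i\le j}z_i/(n-i+1)\}^2\le4\sum_iz_i^2$.

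(c) Under Assumption 2, $n^{-1}\sum_jE\int\kappa_{aj}^4\,dP\to0$ and $E\|\bar\pi_n-e\|\to0$.

*Proof.* Part (a) follows from $|d_{ai}|\le1/c$ and the integrability of $|\log t|^q$ on $(0,1)$. After reversing the indices, part (b) is the dual form of Hardy's inequality.

For (c), fix $x$ and take $a=1$; the other arm is symmetric. Put $\epsilon_i=|\bar\pi_i(x)-e(x)|$ and $\bar\epsilon=n^{-1}\sum_i\epsilon_i$. Since
$$d_{1i}=\frac{\pi_i-e}{e}+\pi_i\Big(\frac1{\bar\pi_i}-\frac1e\Big),$$
the partial sums $R_j=\sum_{i\le j}d_{1i}$ satisfy $|R_j|\le Cn(\epsilon_j+\bar\epsilon)$.

Fix $\eta\in(0,1)$. For $j\le(1-\eta)n$, summation by parts gives
$$|\kappa_{1j}|=\Big|\frac{R_j}{n-j+1}-\sum_{i<j}\frac{R_i}{(n-i)(n-i+1)}\Big|\le C\eta^{-2}(\epsilon_j+\bar\epsilon).$$
Because $\epsilon_i\le1$, Assumption 2 shows that these indices contribute $o(1)$ to the average fourth moment. By (a) and the Cauchy–Schwarz inequality, the remaining indices contribute at most $C\sqrt\eta$ for large $n$. Letting $\eta\to0$ proves the first claim.

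For the second claim, average the inequality $\|\bar\pi_n-e\|\le\|\bar\pi_j-e\|+\eta$ over $j\ge(1-\eta)n$. Take expectations, let $n\to\infty$, and then let $\eta\to0$. ∎
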